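\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{\rm\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\rm\bf Proposition}
\newtheorem{lemma}[theorem]{\rm\bf Lemma}

\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title[Moves on pants decompositions]{A short proof of the Hatcher-Thurston theorem for orientable and non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Papadopoulos and Penner that four elementary moves connect any two pants decompositions of a compact surface, orientable or not. The proof consists of one surgery on pairs of curves and an induction. It treats all surfaces together and assumes only elementary surface topology. In particular, the classical Hatcher-Thurston theorem is obtained as a special case and is not used.
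\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A surface of negative Euler characteristic can usually be cut into pairs of pants in infinitely many ways. In the orientable case, the Hatcher-Thurston theorem \cite{HT,Hatcher} says that two local moves suffice to pass between them. Papadopoulos and Penner \cite[Theorems 2.1 and 6.3]{PP} extended this to all compact surfaces by adding two more moves, and their theorem is the starting point of recent work on the pants graph of a non-orientable surface \cite{SS,SSS}. The purpose of this note is to prove it in full from first principles. (The Fenchel-Nielsen and Dehn-Thurston parametrizations, which are also generalized in \cite{PP}, are neither used nor reproved here.)

We shall compare two decompositions by choosing a single curve from each. Two curves that cross once may be both 2-sided, both 1-sided, or one of each, and these three possibilities are exactly Moves I, III and IV. If they cross more often, then surgery yields an essential curve that crosses each of them fewer times, except in one configuration, and this configuration is exactly Move II.

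Let us compare this with earlier arguments. Hatcher and Thurston \cite{HT} and Hatcher \cite{Hatcher} treat the orientable case by Cerf theory. Putman \cite{Putman} has a short proof for orientable surfaces which takes generators of the mapping class group as input. The proof in \cite{PP} assumes the orientable theorem and uses Dehn-Thurston coordinates. It classifies the curves in the one-holed Klein bottle, brings a decomposition to a normal form with one or two 1-sided curves, runs an induction for each of these two forms, and handles the closed non-orientable surface of genus three separately. Another familiar route starts from connectivity of the curve graph, and must then describe the curves in each small surface where that graph is disconnected, for instance by means of the Farey graph. None of these ingredients is needed below. Nor do we put curves in minimal position, so the bigon criterion and hyperbolic geometry are not needed either.

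The tools that we do use are well known. Induction by cutting along a common curve is standard and appears in \cite{PP}. Lowering intersection numbers by surgery goes back at least to Lickorish \cite{Lickorish62,Lickorish63}. The work closest in spirit to ours in the orientable case is that of Luo \cite{Luo99,Luo10}, where questions about arbitrary curves are reduced to the pairs occurring in Moves I and II. Our surgered curves are bicorns in the sense of Przytycki and Sisto \cite{PS}; Kuno \cite{Kuno} uses these in non-orientable surfaces, and the curves built from ``petals'' in \cite{PP} are of the same kind. That each move is supported on a regular neighborhood of the curves involved is noted in \cite{SSS}. Our contribution is the form of Lemma \ref{lem:surgery}, in which a count of Euler characteristics treats cross caps and boundary components alike and leaves no exceptional surfaces.

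Section \ref{s:background} describes the moves and states the theorem. Section \ref{s:curves} contains the two lemmas on pairs of curves, and section \ref{s:proof} the induction. In section \ref{s:remarks} we check that no move can be omitted. Punctures are deferred to appendix \ref{app:punctures}.

\section{Background and Statement of the Result}\label{s:background}

Let $S$ be a compact connected surface with $r\geq 0$ boundary components and $\chi(S)<0$. A {\it curve} is a simple closed curve in the interior of $S$. If $\cR$ is a finite family of disjoint curves, then $S_\cR$ denotes the compact surface obtained by cutting along them. Cutting preserves $\chi$, and it creates one boundary circle for each 1-sided curve and two for each 2-sided curve. The family is a {\it pants decomposition} if every component of $S_\cR$ is a pair of pants, i.e., a three-holed sphere. Decompositions are taken up to isotopy. (In \cite{PP}, the components of $\partial S$ are also listed in every decomposition; no move changes them.)

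The {\it sides} of a separating curve are the closures of the two components of its complement. A side with $\chi\geq0$ is called a {\it cap}. Thus a cap is a disk, a M\"obius band, or an annulus containing a component of $\partial S$. A curve is {\it essential} if it bounds no cap. Non-separating curves are essential, and so are all curves of a pants decomposition, since a union of pants has $\chi<0$.

To describe the moves, consider the following closed surfaces, each with two curves $a,b$:
\begin{itemize}
\item[I.] the torus, with a meridian and a longitude;
\item[II.] the sphere, with two great circles;
\item[III.] the projective plane, with two lines;
\item[IV.] the Klein bottle $\bigl([0,1]\times\mathbb R/2\mathbb Z\bigr)/(1,t)\sim(0,-t)$, with the 1-sided curve $a=[0,1]\times\{0\}$ and the 2-sided curve $b=\{\frac12\}\times\mathbb R/2\mathbb Z$. Here we also mark the 1-sided curve $a'=[0,1]\times\{1\}$.
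\end{itemize}
The complement of $a\cup b$ consists of one, four, two and one open disks, respectively. Make a small hole in each of these disks, away from $a'$ in the last case. The resulting {\it model} surface is a regular neighborhood of $a\cup b$. It has the pants decompositions $\{a\}$ and $\{b\}$ in cases I--III, and $\{a,a'\}$ and $\{b\}$ in case IV.

Suppose that one component of $S_\cR$ is identified with a model and that all other components are pairs of pants. The two decompositions of the model then complete $\cR$ to two decompositions of $S$, and passing from either to the other is an {\it elementary move}. These are Moves I--IV of \cite[Figure 1]{PP}; see also \cite[\S 3]{SS}.

\begin{theorem}[Generalized Hatcher-Thurston \cite{PP}]\label{thm:main}
Let $S$ be a compact connected surface with $\chi(S)<0$, orientable or not, with or without boundary. One can pass from any pants decomposition of $S$ to any other by finitely many Moves {\rm I--IV}.
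\end{theorem}

Models III and IV are non-orientable, so for orientable $S$ this is the classical theorem. We shall need one standard fact.

\begin{lemma}\label{lem:extend}
A finite family $\cR$ of disjoint, pairwise non-isotopic essential curves extends to a pants decomposition.
\end{lemma}

\begin{proof}
By the classification of surfaces, every compact connected surface with $\chi<0$ has a pants decomposition. It therefore suffices to exclude a component of $S_\cR$ with $\chi\geq0$. The image in $S$ of such a component is a subsurface with the same Euler characteristic. Its frontier consists of curves of $\cR$ and is non-empty since $\chi(S)<0$. So the image is either a cap bounded by one curve of $\cR$ or an annulus between two of them, contrary to hypothesis.
\end{proof}

\section{Pairs of Curves}\label{s:curves}

Call two essential curves {\it neighbors} if, up to isotopy, they belong to pants decompositions which are equal or differ by one elementary move. Throughout this section, $a$ and $b$ are essential curves meeting transversely in $n$ points. We do not assume that $n$ is minimal.

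\begin{lemma}\label{lem:once}
If $n\leq1$, then $a$ and $b$ are neighbors.
\end{lemma}

\begin{proof}
If $a$ and $b$ are isotopic or disjoint, apply Lemma \ref{lem:extend}. Otherwise they cross once. A regular neighborhood $N$ of $a\cup b$ is a disk around the crossing with one band along each curve, and a band is twisted exactly when its curve is 1-sided. The triple $(N,a,b)$ is therefore determined by the sidedness of the two curves. It is model I if both are 2-sided, model III if both are 1-sided, and model IV otherwise, after exchanging $a$ and $b$ if necessary.

No component $W$ of the closure of $S-N$ is a disk. Indeed, in cases I and IV this would give $\chi(S)=0$, while in case III we could rotate the line $a$ onto the line $b$ across the filled hole, so that $a$ and $b$ would be isotopic.

Now form a family $\cR$ as follows. If $\chi(W)<0$, take the curves of $W\cap N$ together with a pants decomposition of $W$. If $W$ is a M\"obius band, or an annulus with both boundary circles on $N$, take its core. If $W$ is an annulus meeting $\partial S$, take nothing. Then $S_\cR$ consists of pairs of pants and a copy of $N$ with collars attached. The move in this last component shows that $a$ and $b$ are neighbors.
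\end{proof}

Suppose next that arcs $\alpha\subset a$ and $\gamma\subset b$ meet exactly in their two endpoints. After a small isotopy, the curve $c=\alpha\cup\gamma$ is transverse to $a$ and $b$ and satisfies
\begin{equation}\label{eq:count}
\#(c\cap a)\leq \#(\operatorname{int}\gamma\cap a)+1,
\qquad
\#(c\cap b)\leq \#(\operatorname{int}\alpha\cap b)+1.
\end{equation}
To see this, push each of the two corners into the quadrant between $\alpha$ and $\gamma$. Join the two resulting points by a path running alongside $\alpha$; it crosses $b$ once near each point of $\operatorname{int}\alpha\cap b$, and it needs to cross $a$ at most once to arrive on the correct side. Do the same along $\gamma$.

\begin{lemma}\label{lem:surgery}
If $n\geq2$, then either $a$ and $b$ are neighbors, or some essential curve meets each of them transversely in fewer than $n$ points.
\end{lemma}

\begin{proof}
The crossings divide $b$ into $n$ arcs. Let $\beta$ be any one of them. Its endpoints divide $a$ into two arcs $\alpha_1,\alpha_2$, and we set $c_i=\alpha_i\cup\beta$. By \eqref{eq:count}, each $c_i$ can be made to meet $a$ at most once and $b$ at most $n-1$ times. We are done if $c_1$ or $c_2$ is essential, so assume that both bound caps, for every choice of $\beta$. We claim:
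\begin{itemize}
\item[$(*)$] {\it The curve $a$ separates $S$, and each $\beta$ cuts the side of $a$ containing it into two caps with $\chi=0$.}
\end{itemize}

A curve separates if and only if it vanishes in $H_1(S,\partial S;\mathbb Z/2)$. Since $a=c_1+c_2$ in this group, $a$ separates. Let $Q$ and $Q'$ be its sides, with $\beta\subset Q$. Both have $\chi<0$ because $a$ is essential. Since $c_1$ separates $S$, the arc $\beta$ cuts $Q$ into two pieces $E_1,E_2$, where $E_i$ is a side of $c_i$. The other side of $c_1$ consists of $Q'$ and $E_2$ glued along the arc $\alpha_2$, so its Euler characteristic is
\[
\chi(Q')+\chi(E_2)-1\leq\chi(Q')<0 .
\]
Hence the cap bounded by $c_1$ is $E_1$, and likewise $E_2$ is a cap. Finally, $\chi(E_1)+\chi(E_2)=\chi(Q)+1\leq0$ forces $\chi(E_1)=\chi(E_2)=0$. This proves~$(*)$.

Now take two consecutive arcs of $b$, say $\beta$ from $x$ to $y$ and $\beta'$ from $y$ to $z$. They lie on opposite sides of $a$. By $(*)$, the graph $a\cup\beta\cup\beta'$ cuts $S$ into four caps, each an annulus or a M\"obius band. Both sides of $a$ have $\chi=-1$, so $\chi(S)=-2$.

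If $n=2$, then $b=\beta\cup\beta'$, and the four caps fit together like the four regions between two great circles. Cutting along the cores of those caps which are M\"obius bands turns $(S,a,b)$ into model II. Thus $a$ and $b$ are neighbors.

\begin{figure}[hbt]
\begin{center}
\begin{tikzpicture}[scale=1.15]
\fill[black!12] (-2,0) -- (0,0) arc (180:0:1) arc (180:360:1) -- (6,0) -- (6,-1.6) -- (-2,-1.6) -- cycle;
\draw (-2,0) -- (6,0);
\draw[line width=1.6pt] (-2,0) -- (0,0) arc (180:0:1) arc (180:360:1) -- (6,0);
\foreach \p in {0,2,4} \fill (\p,0) circle (2.2pt);
\node[below] at (0,-0.05) {$x$};
\node[above right] at (2,0) {$y$};
\node[above] at (4,0.05) {$z$};
\node[above] at (1,1) {$\beta$};
\node[below] at (3,-1) {$\beta'$};
\node[below] at (1,0) {$\alpha_{xy}$};
\node[above] at (3.1,0) {$\alpha_{yz}$};
\node[above] at (-1.2,0) {$\alpha_{zx}$};
\node[above] at (5.2,0) {$\alpha_{zx}$};
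\draw[fill=white] (1,0.48) circle (0.14);
\draw[fill=white] (3,-0.48) circle (0.14);
\draw[fill=white] (3.8,1.1) circle (0.14);
\draw[fill=white] (0.2,-1.1) circle (0.14);
\end{tikzpicture}
\caption{The case $n\geq3$. The curve $a$ is the horizontal line, closed up at infinity, and $c$ is drawn in bold with one side shaded. Each small circle is a boundary component or a cross cap.}
\label{fig:surgery}
\end{center}
\end{figure}

If $n\geq3$, then $x,y,z$ are distinct and divide $a$ into three arcs $\alpha_{xy},\alpha_{yz},\alpha_{zx}$. Set $c=\alpha_{zx}\cup\beta\cup\beta'$, as in Figure \ref{fig:surgery}. One side of $c$ is the union of the caps bounded by $\beta\cup\alpha_{xy}$ and by $\beta'\cup\alpha_{zx}\cup\alpha_{xy}$, which meet in the arc $\alpha_{xy}$. This side has $\chi=-1$, hence so does the other, and $c$ is essential. By \eqref{eq:count} with $\gamma=\beta\cup\beta'$, it can be made to meet $a$ at most twice and $b$ at most $n-2$ times. Both numbers are less than $n$.
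\end{proof}

\section{Generalized Hatcher-Thurston Theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call two pants decompositions {\it equivalent} if they are joined by finitely many elementary moves. Write $\cP_1$ and $\cP_2$ for the sets of 1-sided and 2-sided curves of a decomposition $\cP$. Counting the boundary circles of the $-\chi(S)$ pairs of pants gives
\[
\#\cP_1+2\,\#\cP_2=-3\chi(S)-r .
\]
This number depends only on $S$, and we induct on it. If it is zero, then the only decomposition is the empty one. Assume that it is positive, so that no decomposition is empty.

Two decompositions containing a common curve $a$ are equivalent. Indeed, the inductive hypothesis applies to each component of $S_{\{a\}}$, and a move in such a component is also a move in $S$. By Lemma \ref{lem:extend}, every essential curve $a$ therefore determines an equivalence class $[a]$, namely, the class of the decompositions that contain it up to isotopy.

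It remains to show that $[a]=[b]$ for all essential curves $a$ and $b$. Make them transverse and induct on the number of crossings. By Lemmas \ref{lem:once} and \ref{lem:surgery}, there are two possibilities. Either $a$ and $b$ are neighbors, and then $[a]=[b]$ by definition, or some essential curve $c$ has fewer crossings with each of them, and then $[a]=[c]=[b]$.
\end{proof}

\section{Closing Remarks}\label{s:remarks}

The list of moves is described in \cite{PP} as minimal. This too can be read off from the models.

\begin{proposition}
Theorem \ref{thm:main} becomes false if any one of the four moves is omitted.
\end{proposition}

\begin{proof}
Only Move IV changes the number of curves, so it is needed to join the two decompositions of model IV. Now let $S$ be model I, II or III. It deformation retracts to the graph $a\cup b$, in which $a$ and $b$ are different cycles mod $2$, so the decompositions $\{a\}$ and $\{b\}$ are distinct. No other model can occur as a component of $S_\cR$: in case I such a component is orientable with $\chi=-1$, in case II it is planar, and in case III it is all of $S_\cR$, so it has $\chi=-1$ and at least two boundary circles.
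\end{proof}

\appendix

\section{Punctured surfaces}\label{app:punctures}

Theorem \ref{thm:main} also holds for surfaces with finitely many punctures, with or without boundary, where any hole of a model is now allowed to be a puncture, cf.\ \cite[Appendix B]{PP}. Given two pants decompositions, remove a small open punctured disk around each puncture, disjoint from the curves of both. This gives two decompositions of a compact surface, which are joined by elementary moves. Putting the punctured disks back turns these into elementary moves in the original surface.

\end{document}
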